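\documentclass[12pt,twoside,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Escr}{\mathscr{E}}
\newcommand{\Hscr}{\mathscr{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Qop}{\mathcal{Q}}
\newcommand{\ep}{\epsilon}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Large deviations for mixing Markov chains]{Large deviations for mixing Markov chains via a two-term recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

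\begin{document}

\begin{abstract}
We give a short proof of the effective large deviations estimate of Cai, Duarte and Klein for Markov chains that mix at an arbitrary rate, with their threshold and their exponent. After the observable is shifted to be nonnegative, each normalized exponential moment is at most a weighted average of two earlier ones, so all of them are bounded. The argument needs no splitting of the sum into subsequences, no H\"older or Jensen inequality and no form of Hoeffding's lemma. We include an application to skew products over random torus translations.
\end{abstract}

\maketitle

\section{Introduction and statements}\label{intro}

Let $K$ be a Markov kernel on a Polish space $M$, so that $K_x$ is the law of the state that follows $x$, and let $\nu$ be a $K$-stationary probability measure. We refer to $(M,K,\nu)$ as a Markov system. Its Markov operator
$$
\Qop\varphi(x):=\int_M\varphi(y)\,dK_x(y)
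$$
acts on the bounded measurable functions $\varphi\colon M\to\R$, which carry the uniform norm $\norm{\cdot}_\infty$. We write $\Pp_{x_0}$ for the law of the chain $\{Z_n\}_{n\ge0}$ with kernel $K$ and initial state $x_0$, and we put
$$
S_n\varphi:=\varphi(Z_0)+\cdots+\varphi(Z_{n-1}).
$$

A large deviations type (LDT) estimate bounds the probability that $\frac1nS_n\varphi$ differs from $\int\varphi\,d\nu$ by more than $\ep$. It is called effective when its constants can be computed from the data, as in the inequality of W.~Hoeffding~\cite{Hoeffding} for independent variables. Effective estimates are used, for example, to prove the continuity of Lyapunov exponents, see P.~Duarte and S.~Klein~\cite{DK}.

Many proofs for Markov chains require fast mixing. The method of H.~Hennion and L.~Herv\'e~\cite{HH} rests on quasi-compactness, and the recent short proof of O.~Kachaiev~\cite{Kachaiev} on a spectral gap in $L^2$. The martingale arguments of P.~Glynn and D.~Ormoneit~\cite{GO} and of A.~Pontes~\cite[Section 3]{Pontes} start from a bounded solution of the Poisson equation. In contrast, A.~Cai, P.~Duarte and S.~Klein~\cite{CDK} obtained an exponential estimate under the following assumption, which allows the mixing to be arbitrarily slow.

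\begin{definition}\label{def mixing}
Let $\Escr$ be a Banach space of bounded measurable functions on $M$, normalized as in~\cite[Definition 2.2]{CDK} so that $\norm{\cdot}_\infty\le\norm{\cdot}_\Escr$. The system $(M,K,\nu)$ is \emph{strongly mixing} on $\Escr$ with rate $r_n\searrow0$ if
\begin{equation}\label{mixing}
\Bigl\|\Qop^n\varphi-\int_M\varphi\,d\nu\Bigr\|_\infty\le r_n\,\norm{\varphi}_\Escr
\qquad(\varphi\in\Escr,\ n\ge1).
\end{equation}
\end{definition}

The purpose of this paper is to give a simpler proof of their main result, \cite[Theorem 1.1]{CDK}.

\begin{theorem}[Cai--Duarte--Klein]\label{main}
Assume that $(M,K,\nu)$ is strongly mixing on $\Escr$ with rate $r_n\searrow0$. Given $\varphi\in\Escr\setminus\{0\}$ and $\ep>0$, put
$$
n(\ep):=\min\Bigl\{n\ge1\colon r_n\le\frac{\ep}{4\norm{\varphi}_\Escr}\Bigr\},
\qquad
c(\ep):=\frac{\ep^2}{8\,\norm{\varphi}_\Escr^2\;n(\ep)}.
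$$
Then for every $x_0\in M$ and every $n\ge1$,
$$
\Pp_{x_0}\Bigl\{\Bigl|\frac1nS_n\varphi-\int_M\varphi\,d\nu\Bigr|>\ep\Bigr\}\le 2e\cdot e^{-c(\ep)n}.
$$
\end{theorem}

The statement in~\cite{CDK} has the same $n(\ep)$ and $c(\ep)$, the range $n\ge n(\ep)$, and the factor $8$ in place of $2e<8$.

The idea of our proof is to make the observable nonnegative instead of giving it mean zero. Let $w_n$ be the suitably normalized exponential moment of the sum up to time $n$, and let $\ell=n(\ep)$. Nonnegativity lets us replace the last $\ell$ summands in the exponent by their upper bound, after which the mixing assumption applies directly. The outcome is
\begin{equation}\label{idea}
w_n\le(1-\lambda)\,w_{n-1}+\lambda\,w_{n-\ell}
\end{equation}
for some $\lambda\in(0,1)$. Such a sequence never exceeds the largest of its first $\ell$ terms, and Markov's inequality finishes the proof.

\begin{remark}\label{comparison}
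The proof in~\cite{CDK} splits the sum into $\ell$ arithmetic progressions and a remainder, and separates the progressions by H\"older's inequality. It then iterates $\Qop^\ell$ along each of them and controls a second order Taylor expansion.

The shortest earlier argument that we know has the same structure, with Jensen's inequality for the separation and the Azuma--Hoeffding bound~\cite{Azuma,Hoeffding} on each progression. This splitting goes back to~\cite[Section 5]{Hoeffding}. B.~Ab\'el\`es, E.~Clerico and G.~Neu~\cite[Lemma 7]{ACN} use blocking to prove an inequality of the same kind as Theorem~\ref{adapted} below. Written in full, that argument has three parts: the splitting and recombination, an induction along each progression, and Hoeffding's lemma.

Our proof is one induction along the original sequence, and the other two parts disappear. Its only numerical inputs are
$$
1+y\le e^y\qquad\text{and}\qquad y(1-y)\le\tfrac14\qquad(y\in\R).
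$$
\end{remark}

\begin{remark}\label{credit}
The use of exponential moments is Bernstein's classical method. Estimating them one summand at a time, by comparison with earlier partial sums, is an idea found in B.~Delyon~\cite{Delyon}. Removing the neighbors of a nonnegative summand from the exponent, at the cost of a bounded factor, is familiar from the size bias form of Stein's method, see S.~Ghosh and L.~Goldstein~\cite{GG} and R.~Arratia and P.~Baxendale~\cite{AB}. Conditioning one mixing time in the past is standard in stochastic approximation, see R.~Srikant and L.~Ying~\cite{SY}. Our contribution is the combination of these devices into~\eqref{idea}, which we have not seen elsewhere.
\end{remark}

The proof works for any adapted sequence, and this is convenient for the mixed random-quasiperiodic systems of~\cite{CDK}. Let $\mu$ be a probability measure on $\T^d$ and let $m$ be the Haar measure. The random walk with steps of law $\mu$ has stationary measure $m$ and Markov operator
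$$
\Qop_\mu\psi(\theta)=\int_{\T^d}\psi(\theta+y)\,d\mu(y).
$$
If $\sigma$ denotes the shift on $X:=(\T^d)^\Z$, the walk is encoded by the map
$$
f\colon X\times\T^d\to X\times\T^d,\qquad f(\omega,\theta)=(\sigma\omega,\theta+\omega_0),
$$
which preserves $\mu^\Z\times m$.

Fix $\alpha\in(0,1]$ and equip $X$ with the distance $2^{-\min\{|i|\colon\omega_i\ne\omega_i'\}}$. Let $\Hscr_\alpha(X\times\T^d)$ consist of the bounded measurable functions that are $\alpha$-H\"older in each of the two variables, uniformly in the other. The norm $\norm{\varphi}_\alpha$ is the sum of $\norm{\varphi}_\infty$ and the two H\"older constants. The space $C^\alpha(\T^d)$ is normed likewise.

\begin{theorem}\label{skew}
Assume that the random walk is strongly mixing on $C^\alpha(\T^d)$ with rate $r_n$. Let $\varphi\in\Hscr_\alpha(X\times\T^d)$ with $L:=\norm{\varphi}_\alpha>0$, let $\ep>0$, and choose integers $k,q\ge1$ with $2^{-k\alpha}\le\frac{\ep}{4L}$ and $r_q\le\frac{\ep}{8L}$. Then for every $n\ge1$,
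\begin{multline*}
\mu^\Z\times m\,\Bigl\{\Bigl|\frac1n\sum_{j=0}^{n-1}\varphi\circ f^j-\int\varphi\,d(\mu^\Z\times m)\Bigr|>\ep\Bigr\}\\
\le 2e\,\exp\Bigl(-\frac{\ep^2\,n}{32\,L^2\,(q+2k+1)}\Bigr).
\end{multline*}
\end{theorem}

\begin{remark}
Suppose that $|\hat\mu(h)|\le1-\gamma|h|^{-\tau}$ for some $\gamma,\tau>0$ and all $h\in\Z^d\setminus\{0\}$. By the Fourier estimate in~\cite[Theorem 1.2]{CDK}, the walk is then strongly mixing on $C^\alpha(\T^d)$ with rate $C_p\,n^{-p}$ for each $0<p<\frac\alpha\tau$. For small $\ep$, Theorem~\ref{skew} thus gives an exponential rate of order $\ep^{2+1/p}$ for each such $p$. In~\cite[Theorem 1.4]{CDK}, which is stated without a constant in front of the exponential, the range is $p<\frac\alpha{2\tau}$. The gain is not due to the recursion. It comes from using the standard truncation of a H\"older observable in place of a holonomy reduction.
\end{remark}

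Section~\ref{markov} contains the complete proof of Theorem~\ref{main}. In Section~\ref{torus} we deduce Theorem~\ref{skew}.

\section{Large deviations for Markov processes}\label{markov}

Fix a probability space, a filtration $\{\F_j\}_{j\ge0}$ and an integer $\ell\ge1$. A sequence of random variables is adapted if its $j$-th term is $\F_j$-measurable. Inequalities between random variables are meant almost surely. We prove Theorem~\ref{main} in the following form.

\begin{theorem}\label{adapted}
Let $L,\ep>0$ and $z\in[-L,L]$. Let $\{\xi_j\}_{j\ge0}$ be an adapted sequence with values in $[-L,L]$ such that
$$
\bigl|\EE[\xi_j\mid\F_{j-\ell}]-z\bigr|\le\frac\ep4\qquad\text{for all }j\ge\ell.
$$
Then for every $n\ge1$,
$$
\Pp\Bigl\{\Bigl|\frac1n\sum_{j=0}^{n-1}\xi_j-z\Bigr|>\ep\Bigr\}\le2e\,\exp\Bigl(-\frac{\ep^2\,n}{8L^2\ell}\Bigr).
$$
\end{theorem}

The recursion appears in the proof of the next lemma.

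\begin{lemma}\label{recursion}
Let $b\ge0$ and let $\{Y_j\}_{j\ge0}$ be an adapted sequence with values in $[0,1]$ such that $\EE[Y_j\mid\F_{j-\ell}]\le b$ for all $j\ge\ell$. Given $s>0$, put
$$
a:=b+\frac s4,\qquad t:=\frac s\ell,\qquad W_n:=\exp\Bigl(t\sum_{j=0}^{n}(Y_j-a)\Bigr).
$$
Then $\EE W_n\le e^s$ for all $n\ge0$.
\end{lemma}

\begin{proof}
If $n<\ell$, then $W_n\le e^{t\ell}=e^s$. Let $n\ge\ell$. We have
$$
W_{n-1}=e^{t(a-Y_n)}\,W_n\ge(1+ta-tY_n)\,W_n ,
$$
and $W_n\le e^{s(1-a)}\,W_{n-\ell}$ because every $Y_j\le1$. Since $Y_n\ge0$, these two inequalities give
$$
(1+ta)\,W_n\le W_{n-1}+t\,e^{s(1-a)}\,Y_n\,W_{n-\ell}.
$$
The variable $W_{n-\ell}$ is positive and $\F_{n-\ell}$-measurable, while
$$
\EE[Y_n\mid\F_{n-\ell}]\le a-\frac s4\le a\bigl(1-s(1-a)\bigr)\le a\,e^{-s(1-a)}.
$$
Taking expectations therefore yields
\begin{equation}\label{two-term}
(1+ta)\,\EE W_n\le\EE W_{n-1}+ta\,\EE W_{n-\ell},
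\end{equation}
and the lemma follows by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{adapted}]
Let $s:=\frac\ep{2L}$. We may assume that $s\le1$, as otherwise the event is empty. Lemma~\ref{recursion} applies with
$$
Y_j:=\frac{L+\xi_j}{2L},\qquad b:=\frac{L+z+\ep/4}{2L},\qquad\text{so that}\quad Y_j-a=\frac{\xi_j-z-\ep/2}{2L}.
$$
On the event $\frac1n\sum_{j=0}^{n-1}\xi_j-z>\ep$ we thus have
$$
W_{n-1}>\exp\Bigl(t\,\frac{n\ep}{4L}\Bigr)=\exp\Bigl(\frac{\ep^2\,n}{8L^2\ell}\Bigr).
$$
Since $\EE W_{n-1}\le e$, Markov's inequality bounds the probability of this event by $e\,\exp\bigl(-\frac{\ep^2n}{8L^2\ell}\bigr)$. The same bound for $-\xi_j$ and $-z$ covers the other tail.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\xi_j:=\varphi(Z_j)$, $z:=\int\varphi\,d\nu$, $L:=\norm{\varphi}_\Escr$ and $\ell:=n(\ep)$, and let $\F_j$ be generated by $Z_0,\dots,Z_j$. For $j\ge\ell$, the Markov property and~\eqref{mixing} give
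$$
\bigl|\EE_{x_0}[\xi_j\mid\F_{j-\ell}]-z\bigr|=\bigl|\Qop^\ell\varphi(Z_{j-\ell})-z\bigr|\le r_\ell\,L\le\frac\ep4 .
$$
Hence Theorem~\ref{adapted} applies, and its exponent is exactly $-c(\ep)\,n$.
\end{proof}

\begin{remark}
Condition~\eqref{mixing} was used for one observable and one power of $\Qop$. So if we only know that $\Qop^n\varphi\to\int\varphi\,d\nu$ uniformly, Theorem~\ref{adapted} still applies, with $L=\norm{\varphi}_\infty$ and any sufficiently large $\ell$. If~\eqref{mixing} holds only $\nu$-almost everywhere, the same proof works for the chain with initial law $\nu$, since each $Z_j$ then has law $\nu$. These are the two variants discussed in~\cite[Section 2]{CDK}.
\end{remark}

\begin{remark}
The constant in Lemma~\ref{recursion} is not optimal: the longer route through splitting and Hoeffding's lemma allows $a=b+\frac s8$. The value $a=b+\frac s4$ is enough to reproduce the exponent of~\cite{CDK}.
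\end{remark}

\section{Skew products over random torus translations}\label{torus}

We apply Theorem~\ref{adapted} along the orbits of $f$, on the probability space $X\times\T^d$ with $\Pp:=\mu^\Z\times m$.

\begin{proof}[Proof of Theorem~\ref{skew}]
Let $\varphi_k(\omega,\theta)$ be the value of $\varphi$ after every $\omega_i$ with $|i|>k$ has been replaced by $0$. Then $\norm{\varphi-\varphi_k}_\infty\le2^{-k\alpha}L\le\frac\ep4$. Put
$$
\xi_j:=\varphi_k\circ f^j,\qquad z:=\int\varphi_k\,d\Pp .
$$
On the event in the theorem we have $\bigl|\frac1n\sum_{j=0}^{n-1}\xi_j-z\bigr|>\frac\ep2$. Let $\F_j$ be generated by $\theta$ and the $\omega_i$ with $i\le j+k$. The sequence $\{\xi_j\}$ is adapted and takes values in $[-L,L]$.

The function $g:=\varphi_k\circ f^k$ depends only on $\theta$ and $\omega_0,\dots,\omega_{2k}$. Define
$$
\psi(\theta):=\int_Xg(\omega,\theta)\,d\mu^\Z(\omega).
$$
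As $f$ acts on $\theta$ by translations, $\norm{\psi}_\alpha\le L$. As $f$ preserves $\Pp$, $\int\psi\,dm=z$.

Now let $\ell:=q+2k+1$, fix $j\ge\ell$ and put $u:=j-k-q$. Then $\F_{j-\ell}$ is generated by $\theta$ and the $\omega_i$ with $i<u$. In particular $\theta_u:=\theta+\omega_0+\cdots+\omega_{u-1}$ is $\F_{j-\ell}$-measurable, and
$$
\xi_j=g\circ f^{u+q}=g\bigl(\sigma^{u+q}\omega,\ \theta_u+\omega_u+\cdots+\omega_{u+q-1}\bigr).
$$
Integrating first in $\omega_{u+q},\dots,\omega_{u+q+2k}$ and then in $\omega_u,\dots,\omega_{u+q-1}$, we obtain
$$
\EE[\xi_j\mid\F_{j-\ell}]=\Qop_\mu^q\psi(\theta_u).
$$
This differs from $z$ by at most $r_q\,L\le\frac\ep8$. Theorem~\ref{adapted}, with $\frac\ep2$ in place of $\ep$, gives the stated bound.
\end{proof}

\end{document}
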